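# Chiral and magnetic order in the frustrated antiferromagnetic q-state clock model on a triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the nearest-neighbor antiferromagnetic $q$-state clock model on a triangular lattice. For every $q\ge3$ except $q=4$, the chirality is ordered below a temperature that does not depend on $q$. If $q$ is a multiple of three, the spins also acquire true long-range order at low temperature. This includes the six-state model. For $q\ge240$ the clock symmetry is unbroken above a temperature of order $q^{-2}$. For large multiples of three, chiral and magnetic long-range order therefore set in at two different transitions. If $q\ge5$ is not a multiple of three, the zero-temperature limit is chiral and critical, with the exact spin exponent $\eta=2/q^2$. The universality classes of the finite-temperature transitions are not determined.

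## I. Introduction

A frustrated planar magnet can break two symmetries, the rotation of its spins and the reflection that reverses their handedness, or chirality. The triangular antiferromagnet and the Josephson array at half a flux quantum are the standard examples [1]. Whether the two kinds of order appear together has been debated since these models were introduced.

Simulations and domain-wall arguments now favor a chiral transition slightly above a Kosterlitz-Thouless (KT) transition [2]. Noh, Rieger, Enderle, and Knorr [3] found this sequence in the six-state clock antiferromagnet. They obtained an Ising transition at $T_I=1.038J$ and a KT transition at $T_{KT}=1.035J$, with algebraic spin correlations below it. Surungan, Okabe, and Tomita [4] confirmed the double transition. They also observed a third, lower transition caused by the discreteness of the spins, as expected from the ferromagnetic clock model [5]. All of these findings for the frustrated clock model are numerical.

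The rigorous theory of the intermediate phase of clock models concerns ferromagnets and the related height models [6–9]. On the frustrated side, an Ising-like order parameter is known to order in an $XY$ antiferromagnet with second-neighbor couplings on the square lattice [10], and the energy of chiral walls on the triangular lattice has been derived at zero temperature [11]. The cases $q=2$ and $q=4$ reduce to one and two copies of the Ising antiferromagnet, which has no transition [12]. We know of no earlier proof of chiral order, or of distinct transitions, in the frustrated clock model.

Here we prove both for the Hamiltonian of Ref. [3], with the number of states $q$ as a parameter. We show that the chiral transition temperature stays of order $J$, while magnetic long-range order is confined to temperatures of order $J/q^2$. We also find that the low-temperature behavior depends on $q$ modulo 3, and we solve the zero-temperature limit when $q$ is not a multiple of three.

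Section II defines the model and finds its ground states. Section III states the bounds on the transition temperatures, and Sec. IV proves them. Section V treats the critical ground state. Section VI is a summary.

## II. Model

Each site carries a spin ${\bf S}_x=(\cos\theta_x,\sin\theta_x)$, where $\theta_x$ is a multiple of $s=2\pi/q$. The Hamiltonian is

$$\mathcal H=2J\sum_{\langle x,y\rangle}\cos(\theta_x-\theta_y),\qquad J>0,$$

and we write $K=2J/T$. It has the $C_q$ symmetry $\theta\to\theta+s$ and the $Z_2$ symmetry $\theta\to-\theta$. Throughout, $q\ge3$ and $q\ne4$.

Orient the bonds along three unit vectors $a_1,a_2,a_3$ with $a_1+a_2+a_3=0$, and let $\nabla\theta_e$ be the angle difference along the bond $e$. Each elementary triangle $\Delta$ is then an oriented cycle. Its staggered chirality and its total spin are

$$h_\Delta=\frac{2}{3\sqrt3}\sum_{e\in\Delta}\sin\nabla\theta_e\in[-1,1],\qquad \rho_\Delta=\Big|\sum_{x\in\Delta}{\bf S}_x\Big| .$$

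Up to a constant, the Boltzmann weight is $\prod_\Delta W_\Delta$ with $W=e^{-K\rho^2/4}$.

The three spins of a triangle cut the unit circle into arcs $2\alpha_1,2\alpha_2,2\alpha_3$, with $\alpha_1+\alpha_2+\alpha_3=\pi$. Its bond angles are a permutation of $\tau(2\alpha_1,2\alpha_2,2\alpha_3)$, where $\tau=\pm1$. Elementary trigonometry gives

$$\rho^2=1-8\prod_i\cos\alpha_i,\qquad h=\frac{8\tau}{3\sqrt3}\prod_i\sin\alpha_i. \tag{1}$$

Thus $\rho<1$ exactly when all $\alpha_i$ lie in $(0,\pi/2)$. In that case all three $\sin\nabla\theta_e$ have the sign $\tau$, so *two triangles with $\rho<1$ that share a bond have the same $\tau$*. Also $\prod\tan\alpha_i=\sum\tan\alpha_i\ge3\sqrt3$, which gives

$$\tau h\ge1-\rho^2\qquad(\rho<1). \tag{2}$$

Write $q=3k+\epsilon$ with $\epsilon\in\{0,\pm1\}$. Since $\ln\cos$ is strictly concave, $\rho$ is smallest exactly when the arcs are as equal as possible, namely $ks$, $ks$ and $(k+\epsilon)s$. These are all less than $\pi$ for the values of $q$ considered. The minimum is

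$$\rho_q=|1+2\cos ks|\le\frac{4\pi|\epsilon|}{3q}. \tag{3}$$

The state with angles $0,ks,2ks$ on the three sublattices attains it on every triangle. Hence the ground states are the configurations with $\rho\equiv\rho_q$, and each has a uniform $\tau$.

If $\epsilon=0$, there are $2q$ ground states, the $120^\circ$ structures. If $\epsilon=\pm1$, each triangle has exactly one bond with angle $\tau(k+\epsilon)s$. These bonds form a dimer covering of the dual honeycomb lattice. Conversely, any covering, any $\tau$ and any value of one spin define a ground state, because the angles around each triangle add up to $\pm2\pi$. This extends the dimer description of the Ising antiferromagnet [13]. A related mapping for clock antiferromagnets on the square lattice is due to Cardy [14].

We work with infinite-volume Gibbs states [15], and call one *homogeneous* if it is invariant under lattice translations. Limits of periodic ensembles are homogeneous. The spin correlation function is $C_m(x)=\langle{\bf S}_0\cdot{\bf S}_x\rangle$.

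## III. Transition temperatures

**Theorem 1.**

(a) If $T\le J/20$, every homogeneous state has $\langle h_\Delta h_{\Delta'}\rangle\ge0.06$ for all triangles $\Delta,\Delta'$.

(b) Suppose that $3\mid q$ and $T\le J/(2q^2)$, or that $q=6$ and $T\le J/10$. Then every homogeneous state has $\langle h_\Delta h_{\Delta'}\rangle\ge0.6$ for all $\Delta,\Delta'$, and $C_m(x)\ge0.6$ for all $x$ in the sublattice of the origin.

(c) If $q\ge240$ and $T\ge2400J/q^2$, every Gibbs state is $C_q$ invariant, and $C_m(x)\to0$ as $|x|\to\infty$.

(d) There are constants $c>0$ and $q_1$ such that, for $q\ge q_1$ and $T\ge J/(cq^2)$, some limit of periodic ensembles satisfies $|C_m(x)|\le{\rm const}\,|x|^{-c/q^2}$.

Let $T_c$ be the largest temperature below which all homogeneous states have long-range chiral order. It is finite, because correlations decay at high temperature. Let $T_m$ be the supremum of the temperatures at which some Gibbs state breaks $C_q$ or has non-decaying $C_m$. For every multiple of three with $q\ge240$, Theorem 1 gives

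$$\frac{J}{2q^2}\le T_m\le\frac{2400J}{q^2}<\frac J{20}\le T_c<\infty. \tag{4}$$

There are thus at least two transitions. Between them the $Z_2$ symmetry is broken and the $C_q$ symmetry is not. The bounds also fix the order of magnitude of $T_m$ as $J/q^2$.

For the six-state model, part (b) shows that the algebraic decay reported in Ref. [3] cannot continue down to $T=0$. This agrees with the third transition seen in Ref. [4].

The temperature $T_m$ marks the onset of true magnetic order, and so corresponds to that lower transition. Equation (4) does not decide whether the upper KT transition lies below the chiral one.

## IV. Symmetry breaking

### A. Contour estimates

Continuous-looking spin fluctuations prevent the usual Peierls flip, so we use a chessboard estimate [16]. The textbook version does not apply directly, because the three families of lattice reflections do not all cut one torus into two halves. We derive the estimate from free energies instead. Repeated reflections in three directions were used in Ref. [17], and the passage to all homogeneous states follows an idea of Ref. [18].

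For a strictly positive symmetric function $V$ of three spins, let $p(V)$ be the limit of $\ln\sum_\theta\prod_\Delta V_\Delta$ per triangle. There are two triangles per site. For an event $E$ that is symmetric in the three spins of a triangle, put

$$z_\delta=\exp\big[p\big(W(1_E+\delta)\big)-p(W)\big],\qquad z(E)=\lim_{\delta\downarrow0}z_\delta .$$

**Lemma 1.** In every homogeneous state, and for every finite set $S$ of triangles,

$$P(E\text{ occurs on all of }S)\le z(E)^{|S|}.$$

*Proof.* Fix $\delta>0$ and assign to each triangle one of the two weights $W$ and $W(1_E+\delta)$. Both are bounded away from $0$ and $\infty$. Changing boundary conditions therefore changes $\ln Z$ by at most a constant times the perimeter, uniformly in the assignment. For a periodic assignment $\{V_\Delta\}$, let $p[V]$ be the limit of $\ln Z$ per triangle. We first show that

$$p[V]\le\text{the average of }p(V_\Delta)\text{ over a period}. \tag{5}$$

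A *row* is the strip of triangles between two neighboring parallel lattice lines. Its weights form a periodic word $u$. Repeated reflection of the row in these lines fills the plane. Let $\mathcal P(u)$ be the value of $p[\cdot]$ for the resulting assignment. It does not depend on the direction of the row or on shifts of the word.

Close the rows into rings of length $L$, and let $\mathsf T_j$ be the transfer matrix of row $j$. Then $M$ consecutive rows have $Z\le q^L\prod_j\|\mathsf T_j\|$. The reflected row has the transposed matrix, and $\|\mathsf T_j\|^2$ is the largest eigenvalue of $\mathsf T_j\mathsf T_j^t$. Hence $(2L)^{-1}\ln\|\mathsf T_j\|\to\mathcal P(u_j)$, and

$$p[V]\le\text{the average of }\mathcal P(u_j)\text{ over the rows}. \tag{6}$$

Now consider the assignment generated by a horizontal row with word $u=\cdots u_1u_2u_3\cdots$. The weight of a triangle depends only on the horizontal coordinate of its center. Along a row inclined at $60^\circ$, this coordinate alternately stays fixed and advances by $1/2$. Every inclined row therefore reads the doubled word $Du=\cdots u_1u_1u_2u_2u_3u_3\cdots$.

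Applying (6) to the inclined rows gives $\mathcal P(u)\le\mathcal P(Du)$, and hence $\mathcal P(u)\le\mathcal P(D^nu)$ for all $n$. The word $D^nu$ generates uniform stripes of width $2^{n-1}$. So $\mathcal P(D^nu)$ tends to the average of $p(u_i)$. Together with (6), this proves (5).

Any assignment on a rhombus of side $N$ can be repeated periodically. By (5), it satisfies $\ln Z\le\sum_\Delta p(V_\Delta)+CN$. Conditioning on the boundary spins, we find for any set $S'$ of triangles in the rhombus

$$P(E\text{ on all of }S')\le e^{C'N}z_\delta^{|S'|}.$$

To remove the prefactor, place $M\ge{\rm const}\cdot N^2$ disjoint translates of $S$ in the rhombus. Let $X$ count those on which $E$ occurs everywhere. Expanding the product over translates gives, for $t>0$,

$$\langle(1+t)^X\rangle\le e^{C'N}\big(1+tz_\delta^{|S|}\big)^M .$$

By Jensen's inequality and homogeneity, the logarithm of the left side is at least $M\ln(1+t)\,P(E\text{ on all of }S)$. Divide by $M$ and let $N\to\infty$, then $t\to0$, then $\delta\to0$. ∎

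Call a triangle *bad* if $E$ occurs on it, and *good* otherwise. Two triangles are *linked* if they belong to a chain of good triangles in which neighbors share a bond.

**Lemma 2.** Let $z(E)\le z<1/25$ and $y=25z$. In a homogeneous state, two given triangles fail to be linked with probability at most

$$b(z)=2z+\frac{24}{125}\,\frac{y^2(2-y)}{(1-y)^2}.$$

In particular, $b(1/200)<0.018$ and $b(1/60)<0.19$.

*Proof.* The term $2z$ covers the case that $\Delta$ or $\Delta'$ is bad. Suppose that both are good but not linked. Remove the good cluster of $\Delta$, and let $\mathcal D$ be the remaining component that contains $\Delta'$.

Both $\mathcal D$ and its complement are connected. Their interface is therefore a self-avoiding polygon around $\Delta$ or $\Delta'$, or it contains an infinite self-avoiding path. The triangles on the $\mathcal D$ side of the interface are bad. None of them has all three bonds on it, since $\Delta'$ is good. So $n$ bonds of the interface determine at least $\lceil n/2\rceil$ bad triangles.

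Infinite paths have probability zero, because $5^nz^{n/2}\to0$. A polygon of length $n$ around a given triangle contains one of the first $n$ bonds met by a horizontal ray from its center. There are thus at most $n5^{n-2}$ such polygons. By Lemma 1, their total contribution is at most

$$2\sum_{n\ge3}n5^{n-2}z^{\lceil n/2\rceil}\le\frac{24}{125}\sum_{j\ge2}jy^j .$$

Summing the series gives $b(z)$. ∎

### B. $Z_2$ symmetry breaking

We prove Theorem 1(a), in which $K\ge40$. The input needed is a bound that is uniform in $q$:

$$p(W)\ge\tfrac12\ln q-\frac K{10}-0.65 . \tag{7}$$

For $q\le31$, a single ground state gives $p(W)\ge-K\rho_q^2/4$. Since $\rho_q^2<0.4$, it suffices to check (7) at $K=40$, where it reads $10\rho_q^2+\frac12\ln q\le4.65$. This is immediate for $q=3$ and $6$. For $q=5$ we have $\rho_5^2=(3-\sqrt5)/2$, and the left side is less than $4.63$. By (3), it is less than $4.56$ for $q=7$ and less than $4.47$ for $8\le q\le31$.

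For $q\ge32$, restrict the spins of the three sublattices to within an angle $0.1$ of $0$, $2\pi/3$ and $4\pi/3$. Then $\rho\le0.3$, and each spin has at least $\lfloor q/10\pi\rfloor\ge q/63$ allowed values. Hence $p(W)\ge\frac12\ln(q/63)-0.0225K$, which implies (7).

On the event $\rho^2\ge t$ we have $W\le e^{-Kt/4}$. With (7), this gives

$$z(\rho^2\ge t)\le\exp\Big(-\frac{Kt}4+\frac K{10}+0.65\Big).$$

In particular, $z(\rho\ge1)<1/200$ and $z(\rho^2\ge2/3)<0.134$.

Call a triangle bad if $\rho\ge1$. By Lemma 2, $\Delta$ and $\Delta'$ are linked except with probability $0.018$. Linked triangles have the same $\tau$, so $h_\Delta h_{\Delta'}>0$. If both also have $\rho^2<2/3$, Eq. (2) gives $h_\Delta h_{\Delta'}\ge1/9$. Therefore

$$\langle h_\Delta h_{\Delta'}\rangle\ge\frac{1-0.018-2(0.134)}9-0.018>0.06 .$$

This proves (a), including the cases with extensively degenerate ground states. ∎

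### C. $C_q$ symmetry breaking

We prove Theorem 1(b). Let $3\mid q$, and now call a triangle bad if $\rho>0$. Two spins of a good triangle determine the third, so linked triangles belong to the same $120^\circ$ state. If $z(\rho>0)\le1/60$, Lemma 2 shows that both correlations in (b) are at least $1-2(0.19)>0.6$. It remains to bound $z$. A single ground state gives $p(W)\ge0$.

For $q=6$, the number $\rho^2$ is an integer. Hence $z\le\sqrt6\,e^{-K/4}$, which is less than $1/60$ for $K\ge20$.

For general $q$, take a bond of the triangle and write its angle as $|\nabla\theta|=2\pi/3+js\in[0,\pi]$. The triangle inequality and the concavity of $2\cos(\cdot/2)-1$ on $[0,\pi]$ give

$$\rho\ge\big|2\cos(\nabla\theta/2)-1\big|\ge\frac{3|j|}q .$$

A bad triangle has a bond with $j\neq0$. With $\gamma=9K/(8q^2)$, it follows that $W1_E\le e^{-\gamma}W^{1/2}$.

To bound $p(W^{1/2})$, replace the weight of each down triangle by $1$. Replace that of each up triangle by $e^{-\gamma j^2}$, where $j$ belongs to its horizontal bond. The sum over spins then factorizes over the horizontal bonds, of which there is one per site. We obtain

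$$z\le e^{-\gamma}\Big(2\sum_{j\in\mathbb Z}e^{-\gamma j^2}\Big)^{1/2}.$$

For $K\ge4q^2$ we have $\gamma\ge4.5$, and $z<0.016<1/60$. ∎

### D. Unbroken $C_q$ symmetry

To prove (c) and (d), we bound the frustrated model by an unfrustrated height model. The first step is the inequality of Messager, Miracle-Solé, and Pfister, based on Ginibre's method [19]. We need it with an extra positive-definite factor.

**Lemma 3.** Consider clock spins on a finite graph, some of which are fixed at $0$. Let $\langle\cdot\rangle_\phi$ have the weight $\exp[K\sum_e\cos(\nabla\theta_e-\phi_e)]$, with arbitrary real $\phi_e$. Let $\langle\cdot\rangle_F$ have the weight $F(\theta)\exp[K\sum_e\cos\nabla\theta_e]$, where $F>0$ has nonnegative Fourier coefficients. Then, for every integer vector $m$,

$$|\langle e^{im\cdot\theta}\rangle_\phi|\le\langle\cos m\cdot\theta\rangle_F .$$

*Proof.* It suffices to show, for every real $\psi$, that

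$$\sum_{\theta,\theta'}\big[\cos m\cdot\theta'-\cos(m\cdot\theta-\psi)\big]F(\theta')\,e^{K\sum_e[\cos\nabla\theta'_e+\cos(\nabla\theta_e-\phi_e)]}\ge0 .$$

Put $\theta=u+v$ and $\theta'=u-v$. Here $u_x$ and $v_x$ are multiples of $\pi/q$ of the same parity, and both vanish at the fixed sites. This covers all pairs $(\theta,\theta')$ equally often. We use the identities

$$\cos(U-V)-\cos(U+V-\psi)=2\sin(U-\tfrac\psi2)\sin(V-\tfrac\psi2),$$

$$\cos(U-V)+\cos(U+V-\phi)=2\cos(U-\tfrac\phi2)\cos(V-\tfrac\phi2),$$

$$\cos(U-V)=\cos U\cos V+\sin U\sin V .$$

Expand $F$ in cosines and the exponential in its power series. The summand becomes a nonnegative combination of terms $g(u)g(v)$ with $g$ real. For fixed parities, $u$ and $v$ run independently over the same set. Each term therefore sums to a square. ∎

The antiferromagnet with arbitrary boundary spins is of the form $\langle\cdot\rangle_\phi$. The next lemma lets us turn the comparison model into a discrete Gaussian model.

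**Lemma 4.** Let $\lambda\le1/4$ and $\mu=\lambda-Ks^2/2>0$. The function $f(n)=\exp(-\lambda n^2-K\cos sn)$ is positive definite on $\mathbb Z$ if

$$Ks^4\le63\,\mu^2e^{-\pi^2/4\mu}. \tag{8}$$

*Proof.* We have $e^Kf(n)=e^{-\mu n^2-r(n)}$ with $0\le r(n)\le Ks^4n^4/24$. Hence

$$e^K\sum_nf(n)\cos nt\ge\sum_ne^{-\mu n^2}\cos nt-\frac{Ks^4}{24}\sum_nn^4e^{-\mu n^2}.$$

By Jacobi's product formula, the first sum on the right is smallest at $t=\pi$. Poisson summation shows that its value there is at least $2\sqrt{\pi/\mu}\,e^{-\pi^2/4\mu}$. With $y_j=\pi^2j^2/\mu$, Poisson summation also gives

$$\sum_nn^4e^{-\mu n^2}=\frac{\sqrt{\pi/\mu}}{\mu^2}\sum_j\big(\tfrac34-3y_j+y_j^2\big)e^{-y_j}\le0.76\,\frac{\sqrt{\pi/\mu}}{\mu^2}.$$

Condition (8) therefore makes the Fourier transform nonnegative. ∎

*Proof of Theorem 1(c).* Take $\lambda=0.23$. For $q\ge240$ and $K\le q^2/1200$, we have $\mu\ge0.2135$ and $Ks^4<2.3\times10^{-5}$. The right side of (8) increases with $\mu$ and exceeds $2.7\times10^{-5}$. So $f$ is positive definite.

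Following the reduction to degree three in Ref. [8], add a vertex at the center of each up triangle and join it to the three corners. This produces a honeycomb lattice. Put integer heights $n$ on it, with the weight $e^{-3\lambda(\nabla n)^2}$ on each bond and $n=0$ at the original sites outside a finite box $\Lambda$. Summing over the height of a center gives

$$e^{-\lambda\sum_{i<j}(n_i-n_j)^2}g(n_1+n_2+n_3),\qquad g(l)=\sum_{n_0\in\mathbb Z}e^{-\lambda(3n_0-l)^2}.$$

The function $g$ is a periodized Gaussian, and hence positive definite.

Each bond of the triangular lattice lies in exactly one up triangle. The angles $\theta=sn \bmod 2\pi$ therefore have the distribution $\langle\cdot\rangle_F$, with

$$F(\theta)=\sum_{n:\,sn\equiv\theta}\ \prod_ef(\nabla n_e)\prod_{\Delta\ \rm up}g\Big(\sum_{x\in\Delta}n_x\Big).$$

The summand is a summable, positive-definite function on $\mathbb Z^\Lambda$. The Fourier coefficients of $F$ are samples of its Fourier transform, so they are nonnegative. For all boundary spins, Lemma 3 now gives

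$$|\langle e^{im\cdot\theta}\rangle_\Lambda|\le\langle\cos(s\,m\cdot n)\rangle_\Lambda^{\rm heights}. \tag{9}$$

We use the following known result [7,8]. On the honeycomb lattice, with bond weight $e^{-\kappa(\nabla n)^2}$, $\kappa<\ln2$ and zero boundary heights, $\max_jP(n_x=j)\to0$ as the domain increases to the whole lattice. The variance of each height difference stays bounded, by Gaussian domination [8]. This applies here, since $3\lambda=0.69<\ln2$.

Let $m$ have finite support $R$ and total charge $Q=\sum_xm_x\not\equiv0 \pmod q$. Fix $x\in R$. For a height pattern $\zeta$ on $R$ with $\zeta_x=0$, let

$$p_\zeta(j)=P(n=\zeta+j\text{ on }R).$$

This sequence is log-concave, by the argument of Sheffield [20]. Indeed, convexity shows that the height weight $w$ satisfies

$$w(n+1)\,w(n')\le w\big((n+1)\wedge n'\big)\,w\big((n+1)\vee n'\big).$$

Take $n=\zeta+j-1$ and $n'=\zeta+j+1$ on $R$. The Ahlswede–Daykin inequality [21] then gives $p_\zeta(j-1)p_\zeta(j+1)\le p_\zeta(j)^2$.

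So $p_\zeta$ is unimodal, and summation by parts yields

$$\Big|\sum_jp_\zeta(j)e^{isQj}\Big|\le\frac{\max_jP(n_x=j)}{|\sin(sQ/2)|}\longrightarrow0 .$$

The distribution of $\zeta$ is tight, because height differences have bounded variance. Summing over $\zeta$, we find that the right side of (9) tends to zero.

Every local observable with nonzero $C_q$ charge therefore has zero mean in every Gibbs state, which is $C_q$ invariance. The convergence is uniform in the boundary spins. Conditioning on the spins outside a box around the origin then shows that $C_m(x)\to0$. ∎

For any fixed $\mu>0$ and bounded $Ks^2$, condition (8) holds once $q$ is large. Letting $3\lambda\uparrow\ln2$ and $\mu\downarrow0$ thus improves the constant in (4) asymptotically:

$$\limsup_{q\to\infty}\frac{q^2T_m}{J}\le\frac{12\pi^2}{\ln2}<171 .$$

*Proof of Theorem 1(d).* We use Corollary 1.3 of Ref. [9], which sharpens a bound of Fröhlich and Spencer [6]. It concerns the square-lattice height model with bond weight $e^{-\kappa(\nabla n)^2}$ and sufficiently small $\kappa$. There are $t_0,c_0>0$ such that, in the limit along a sequence of tori,

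$$\langle\cos t(n_x-n_0)\rangle\le{\rm const}\,|x|^{-c_0t^2}\qquad(0<t<t_0).$$

Fix such a $\kappa=3\lambda$ with $\lambda\le1/4$. If $Ks^2\le\lambda$ and $q$ is large, then (8) holds and $s<t_0$.

View the triangular torus as a square torus with one diagonal in each plaquette, and fix $\theta_0=n_0=0$. Let $Q_\triangle$ and $Q_\square$ be the sums of $(\nabla n)^2$ over the bonds of the two lattices. The squared difference along a diagonal is at most the sum over the four sides of its plaquette. Hence $Q_\triangle\le3Q_\square$, and $e^{-\lambda(3Q_\square-Q_\triangle)}$ is positive definite.

Use this factor in place of $\prod g$ in the definition of $F$. Lemma 3 gives $|C_m(x)|\le\langle\cos s(n_x-n_0)\rangle$ on each torus. Passing to a convergent subsequence proves (d). ∎

## V. Universality class at zero temperature

When $q$ is not a multiple of three, the spins cannot form a perfect $120^\circ$ structure. The chirality still orders, by Theorem 1(a). The spins behave very differently from Theorem 1(b).

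**Theorem 2.** Let $q=3k+\epsilon\ge5$ with $\epsilon=\pm1$. For any choice of homogeneous states and every integer $r\geq1$,

$$\lim_{T\to0}C_m(ra_1)={\rm Re}\big(e^{iksr}D_r\big),$$

$$D_r=\det\Big[\delta_{jl}+(e^{i\epsilon s}-1)\frac{\sin[\pi(j-l)/3]}{\pi(j-l)}\Big]_{j,l=1}^r,$$

where the fraction equals $1/3$ on the diagonal. As $r\to\infty$, this limit behaves as

$$A_q\,r^{-2/q^2}\Big[\cos\frac{2\pi r}3+o(1)\Big],\qquad A_q=3^{-1/q^2}\Big[G\big(1+\tfrac1q\big)G\big(1-\tfrac1q\big)\Big]^2, \tag{10}$$

where $G$ is the Barnes function. The sublattice magnetization tends to zero as $T\to0$.

*Proof.* A homogeneous Gibbs state maximizes $\sigma-\frac K2\langle\rho^2\rangle$, where $\sigma$ is the entropy per site [15]. Let $\sigma_0$ be the largest entropy of a translation-invariant measure on the ground states. Then

$$\ln q\ge\sigma-\sigma_0\ge\tfrac K2\big(\langle\rho^2\rangle-\rho_q^2\big)\ge0 .$$

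Entropy is upper semicontinuous. Every limit point as $T\to0$ is therefore supported on ground states and has entropy $\sigma_0$.

A ground state is specified by $\tau$, a dimer covering and one spin, so its entropy is that of the dimers. Honeycomb dimer coverings have a unique translation-invariant measure of maximal entropy [20,22]. Since entropy is affine, the dimers follow this measure for either value of $\tau$.

Let $N_r$ count the dimers on the $r$ bonds between $0$ and $ra_1$. Then

$$\theta_{ra_1}-\theta_0=\tau s(kr+\epsilon N_r).$$

Along such a line the dimers form a determinantal process with kernel $\sin[\pi(j-l)/3]/[\pi(j-l)]$ [23]. Hence $\langle e^{i\epsilon sN_r}\rangle=D_r$, which proves the first formula.

The determinant $D_r$ is a Toeplitz determinant. Its symbol equals $e^{i\epsilon s}$ on an arc of length $2\pi/3$ and $1$ elsewhere. There are two jumps, with exponents $\pm1/q$, at points a distance $\sqrt3$ apart. The exponents differ by less than $1$, so the Fisher–Hartwig theorem [24] applies and gives

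$$D_r=e^{i\epsilon sr/3}\Big[G\big(1+\tfrac1q\big)G\big(1-\tfrac1q\big)\Big]^2(\sqrt3\,r)^{-2/q^2}\,[1+o(1)].$$

Since $s(k+\epsilon/3)=2\pi/3$, Eq. (10) follows.

Finally, tile a sublattice with segments of $n$ sites along $a_1$. By convexity, the mean square magnetization per sublattice site in the infinite system is at most $n^{-2}\sum_{j,l=1}^nC_m\big(3(j-l)a_1\big)$. Let $T\to0$ and then $n\to\infty$, and use (10). ∎

The exponent $\eta=2/q^2$ extends Stephenson's value $\eta=1/2$ for the Ising antiferromagnet [12]. The two neighbors of the six-state model, $q=5$ and $q=7$, thus combine chiral order with critical spins at $T=0$, with $\eta=2/25$ and $\eta=2/49$.

## VI. Summary

We have proved that the antiferromagnetic clock model on a triangular lattice has chiral long-range order for $T\le J/20$, for every $q\ge3$ other than $4$. When $q$ is a multiple of three, it also has a magnetically ordered phase. For the six-state model this phase includes all $T\le J/10$. For multiples of three with $q\ge240$, the two orders appear at different transitions, at temperatures of order $J$ and $J/q^2$ [Eq. (4)]. For $q\ge5$ not divisible by three, the zero-temperature limit is critical, with the exact correlation function (10).

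Several statements suggested by the simulations are not proved here. We have not established $T_{KT}<T_I$, a separation of transitions at $q=6$, or the Ising nature of the chiral transition. In the intermediate range we have only upper bounds on the spin correlations. Identifying that range as a KT phase would require a power-law lower bound. We also leave open whether the critical behavior in Theorem 2 persists at small positive temperatures.
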